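\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sb}{\overline{S}}

\title{Sharp asymptotics and global efficiency of Stochastic Gauss-Newton algorithms for non linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stochastic Gauss-Newton algorithm and its averaged version estimate the parameter of a non linear regression in one pass over the data. They are known to be efficient, with squared error $O(\ln n/n)$, on the event where they converge and under global moment and smoothness conditions. We obtain the exact almost sure rate, a compact law of the iterated logarithm, together with the central limit theorem, for noise with finite variance and under local conditions only. For averaging with steps $n^{-\alpha}$, these conditions are a moment of order $4/(1+\alpha)$ for the gradient of the regression function and a linearization error $o(\|h-\theta\|^{1/\alpha})$ for the gradient of the risk. Two examples show that neither exponent can be lowered. We then remove the conditioning on convergence. With a safeguard that acts finitely many times and preserves the $O(q^2)$ cost per observation in dimension $q$, the same conclusions hold with probability one, from any starting point, as soon as the parameter is identifiable.
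\end{abstract}

\section{Introduction}
Observations $(X_n,Y_n)$ arrive one at a time from the model
\begin{equation}\label{model}
Y_n=f(X_n,\theta)+\epsilon_n,\qquad n\ge1,
\end{equation}
and $\theta\in\R^q$ has to be estimated without storing them. The benchmark is the least squares estimator. Under classical conditions \citep{Jen,Wu}, it is asymptotically normal with covariance $\sigma^2H^{-1}/n$, where $\sigma^2$ is the variance of the noise and $H=\E[\nabla_hf(X,\theta)\nabla_hf(X,\theta)^T]$. An estimate with this limit law will be called efficient.

Following work of \citet{BGP} on logistic regression, \citet{CGP} introduced a Stochastic Gauss-Newton algorithm and an averaged version with steps of order $n^{-\alpha}$, $1/2<\alpha<1$. Their main result, Theorem 3.3, says that the averaged estimate is efficient and has squared error $O(\ln n/n)$ almost surely, on the event $\Gamma_\theta$ where the iterates converge to $\theta$. The proof uses moments of order larger than $2/\alpha$ for the stochastic gradient and of order $4$ for $\nabla_hf$, both uniformly over $\R^q$, and a bounded, locally Lipschitz Hessian.

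Several later works treat related algorithms. For convex risks, \citet{BG} prove efficiency and the rate $O(\ln n/n)$ for general stochastic Newton methods. With only two moments, they get $o((\ln n)^{1+\delta}/n)$ for the non averaged method. \citet{LP} prove a central limit theorem for the last iterate of a preconditioned algorithm which is assumed to converge, with a continuous Hessian and $2+\delta$ moments. \citet{AH} determine how fast a preconditioner should stabilize for averaging to work, for strongly convex risks with a quadratic linearization error. \citet{Ng} analyses an averaged Gauss-Newton method for moment models with at least four moments, and obtains convergence with a probability that tends to one with the size of a pilot sample. Laws of the iterated logarithm are classical for algorithms without an estimated preconditioner, see for instance \citet{MP}. For multimodal criteria, the online method of \citet{GH} is globally convergent at a nearly optimal rate, and for that of \citet{GD} the optimal rate is observed numerically.

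We improve the theorem of \citet{CGP} in three directions.
\begin{enumerate}
\item For their two algorithms, unchanged, we prove that the estimate $\widehat\theta_n$ is efficient on $\Gamma_\theta$ and satisfies there
\[
\limsup_{n\to\infty}\frac{n}{2\ln\ln n}\|\widehat\theta_n-\theta\|^2=\frac{\sigma^2}{\lambda_{\min}(H)}\quad a.s.
\]
The noise only needs a variance, and all conditions on $f$ are local.
\item We show that the moment and smoothness exponents in these conditions are optimal for every $\alpha\in(1/2,1)$. For smoothness, sufficiency strictly above the threshold goes back to \citet{PJ} in the case of averaged stochastic gradient.
\item We remove $\Gamma_\theta$. This is impossible for the original recursion, so we project it on shrinking balls centered at a pilot estimate. That device is known \citep{Fab,Sha,SZ}, as is the idea of pairing a global search with a local recursion \citep{DF}. Our contribution is a pilot with bounded memory that works under identifiability alone, and the proof that the projection eventually stops acting. Neither convexity, nor compactness of the parameter set, nor any moment of $f(X,h)$ for $h$ far from $\theta$ is required.
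\end{enumerate}

Section~\ref{sec:fr} describes the model and the algorithms. The convergence results are stated in Section~\ref{sec:res}, and their optimality is examined in Section~\ref{sec:opt}. Section~\ref{sec:pr} contains the proofs, which rely on a martingale lemma established in Section~\ref{sec:mart}.

\section{Framework}\label{sec:fr}
\subsection{The model}
In \eqref{model}, the pairs $(X_n,\epsilon_n)$ are independent copies of $(X,\epsilon)$, where $\epsilon$ is independent of $X$, centered, and has finite variance $\sigma^2$. The function $f$ is measurable, and $f(x,\cdot)$ is continuously differentiable on $\R^q$ with gradient $\phi(x,\cdot)$. We set
\[
G(h)=\tfrac12\E\big[(Y-f(X,h))^2\big],\qquad \Delta(x,h)=f(x,h)-f(x,\theta).
\]
The risk $G$ may be infinite away from $\theta$. Matrices carry the operator norm.

\subsection{The algorithms}
Fix $\alpha\in(1/2,1]$ and $\gamma_n=c_\alpha n^{-\alpha}$ with $c_\alpha>0$, taking $c_\alpha=1$ when $\alpha=1$. Let $c_\beta\ge0$ and $\beta>0$, and let $(Z_n)$ be independent $\mathcal N(0,I_q)$ vectors, independent of the data.

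\begin{defi}[Stochastic Gauss-Newton algorithms]\label{def:gn}
Start from any $\theta_0\in\R^q$ and any symmetric positive definite $S_0$. With $\Sb_n=S_n/(n+1)$, put
\begin{align}
\theta_{n+1}&=\theta_n+\gamma_{n+1}\Sb_n^{-1}\big(Y_{n+1}-f(X_{n+1},\theta_n)\big)\phi(X_{n+1},\theta_n),\label{rec}\\
S_{n+1}&=S_n+\phi(X_{n+1},\widehat\theta_n)\phi(X_{n+1},\widehat\theta_n)^T+c_\beta(n+1)^{-\beta}Z_{n+1}Z_{n+1}^T.\notag
\end{align}
The estimate is $\widehat\theta_n=\theta_n$ if $\alpha=1$, and $\widehat\theta_n=\frac1{n+1}\sum_{k=0}^n\theta_k$ if $\alpha<1$.
\end{defi}
The cases $\alpha=1$ and $\alpha<1$ are the non averaged and the averaged algorithm of \citet{CGP}. The Sherman-Morrison formula updates $S_n^{-1}$ in $O(q^2)$ operations. The choice $c_\beta=0$ is allowed in Theorems~\ref{th:loc} and~\ref{th:glob}.

To define the safeguard, fix a continuous and positive probability density $\pi$ on $\R^q$. Let $n_1=0$ and $n_{j+1}=n_j+4^j$.

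\begin{defi}[Safeguarded algorithms]\label{def:safe}
At stage $j\ge1$, cut the indices $n_j<k\le n_{j+1}$ into $2^j$ consecutive blocks of length $2^j$. Before each block $I$, choose a candidate $h$. For even-numbered blocks it is a fresh draw from $\pi$. For the others it is any measurable function of the past, for instance the current estimate. Its score is
\[
\frac1{2^j}\sum_{k\in I}\min\big\{(Y_k-f(X_k,h))^2,\,j^2\big\}+\frac{\|h\|}{j^2}.
\]
The pilot $a_j$ is the first candidate of stage $j$ with the lowest score. For $n_{j+1}\le n<n_{j+2}$, let $K_n$ be the closed ball with center $a_j$ and radius $j^{-1/2}$, and let $K_n=\R^q$ for $n<n_2$. The safeguarded algorithm is that of Definition~\ref{def:gn}, with the right-hand side of \eqref{rec} replaced by its Euclidean projection on $K_n$.
\end{defi}
The safeguard stores three vectors and a few scalars, and needs one more evaluation of $f$ per observation.

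\subsection{Assumptions}
Throughout, $p=2/(1+\alpha)$, so that $2\le 2p<8/3$.
\begin{itemize}
\item[\textbf{(A1)}] On some closed ball $U$ centered at $\theta$, either $\E\sup_{h\in U}\|\phi(X,h)\|^{2p}<\infty$, or $\sup_{h\in U}\E\|\phi(X,h)\|^s<\infty$ for some $s>2p$.
\item[\textbf{(A2)}] The matrix $H=\E[\phi(X,\theta)\phi(X,\theta)^T]$ is invertible.
\item[\textbf{(A3)}] $\nabla G(h)=H(h-\theta)+o(\|h-\theta\|^{1/\alpha})$ as $h\to\theta$.
\item[\textbf{(A4)}] If $f(X,h)=f(X,\theta)$ almost surely, then $h=\theta$.
\end{itemize}
We shall see that (A1) makes $G$ differentiable near $\theta$, and that it implies (A3) when $\alpha=1$. When $\alpha<1$, (A3) holds if $\nabla^2G$ is H\"older continuous near $\theta$ with an exponent larger than $1/\alpha-1$. Assumption (A4) is used only in Theorem~\ref{th:glob}.

For comparison, we recall the hypotheses of \citet{CGP}. There $f(x,\cdot)$ is twice differentiable and $g=(Y-f(X,h))^2$.
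\begin{itemize}
\item (H1): $\E\|\nabla_hg\|^2$ and $\E\|\phi(X,h)\|^4$ are bounded on $\R^q$, and $H$ is invertible.
\item (H2): $\nabla^2G$ is bounded on $\R^q$.
\item (H3): $\E[\phi(X,h)\phi(X,h)^T]$ is continuous at $\theta$.
\item (H4a), (H4b): $\nabla^2G$ is continuous, respectively Lipschitz, near $\theta$.
\item (H5): $\E\|\nabla_hg\|^s$ is bounded on $\R^q$ for some $s>2/\alpha$.
\end{itemize}
Hypotheses (H1) and (H4b) alone imply (A1)--(A3) for every $\alpha$.

\section{Convergence results}\label{sec:res}
Write $\Lambda_n=\sqrt{n\ln\ln n}$. A random sequence $(u_n)$ is called \emph{negligible on an event $E$} if
\[
u_n=o(\Lambda_n)\ \text{ a.s.\ on }E\qquad\text{and}\qquad \1_E\,n^{-1/2}\max_{k\le n}\|u_k\|\to0\ \text{ in probability.}
\]
This property is stable under sums of sequences and countable unions of events. It holds if $u_n=o(\sqrt n)$ a.s.\ on $E$. Set
\[
M_n=\sum_{k=1}^n\epsilon_k\phi(X_k,\theta),\qquad R_n=n(\widehat\theta_n-\theta)-H^{-1}M_n,\qquad \Gamma_\theta=\{\theta_n\to\theta\}.
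\]

\subsection{Exact asymptotics on the event of convergence}
\begin{theo}\label{th:loc}
Let $\alpha\in(1/2,1]$ and assume (A1)--(A3). For the algorithm of Definition~\ref{def:gn}, $\Sb_n\to H$ a.s.\ on $\Gamma_\theta$ and $(R_n)$ is negligible on $\Gamma_\theta$. Moreover:
\begin{enumerate}
\item[(i)] Almost surely on $\Gamma_\theta$, the sequence $\sqrt{n/(2\ln\ln n)}\,(\widehat\theta_n-\theta)$ is bounded and its set of limit points is the ellipsoid $\{v:v^THv\le\sigma^2\}$. In particular,
\[
\limsup_{n\to\infty}\frac{n\|\widehat\theta_n-\theta\|^2}{2\ln\ln n}=\frac{\sigma^2}{\lambda_{\min}(H)},\qquad
\limsup_{n\to\infty}\frac{(\widehat\theta_n-\theta)^TS_n(\widehat\theta_n-\theta)}{2\ln\ln n}=\sigma^2 .
\]
\item[(ii)] If $\PP(\Gamma_\theta)>0$, then $\sqrt n(\widehat\theta_n-\theta)$ converges in law to $\mathcal N(0,\sigma^2H^{-1})$ under $\PP(\cdot\mid\Gamma_\theta)$.
\end{enumerate}
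\end{theo}

\subsection{Efficiency from any starting point}
Assumptions (A1)--(A4) do not force the original algorithms to converge to $\theta$. For example, if $f(x,h)=h/(1+h^2)$, $\theta=0$ and $\theta_0=1$, the iterates never move. The safeguard removes every obstruction of this kind.

\begin{theo}\label{th:glob}
Let $\alpha\in(1/2,1]$ and assume (A1)--(A4). For the algorithm of Definition~\ref{def:safe} and every initialization, almost surely $\theta_n\to\theta$ and the projection modifies only finitely many steps. All the conclusions of Theorem~\ref{th:loc} hold with $\Gamma_\theta$ replaced by the whole probability space.
\end{theo}

For $\alpha=1$, this gives a one-pass efficient estimate with $O(q^2)$ memory in every identifiable model where $\sigma^2$ is finite, $H$ is invertible and $\phi$ has a square integrable envelope near $\theta$. The minimum of $G$ need not be well separated: $G(h)$ may tend to $G(\theta)$ at infinity, as it does in the example above.

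\begin{rmq}
Theorem~\ref{th:glob} is asymptotic. Since the pilot is a random search, the time of the last projection may be exponentially large in $q$. We make no claim about finite samples.
\end{rmq}

\section{Optimality of the assumptions}\label{sec:opt}
Here $\alpha\in(1/2,1)$ and $q=1$, and the algorithm is that of Definition~\ref{def:gn}. The first example shows that $o$ cannot be replaced by $O$ in (A3).

\begin{prop}\label{pr:smooth}
Let $0<\lambda\le1/\alpha-1$, $\nu=\alpha(1+\lambda)/2$, $c_\beta>0$ and $0<\beta<\alpha-1/2$. There is a model with $\sigma^2=H=1$, satisfying (A1), (A2), (A4) as well as (H1)--(H3), (H4a) and (H5), in which $\nabla G(h)=h-\theta+O(|h-\theta|^{1+\lambda})$ and $\PP(\Gamma_\theta)=1$, and for some $b>0$:
\begin{itemize}
\item if $\lambda=1/\alpha-1$, then $\sqrt n(\widehat\theta_n-\theta)$ converges in law to $\mathcal N(-b,1)$;
\item if $\lambda<1/\alpha-1$, then $\nu<1/2$ and $n^\nu(\widehat\theta_n-\theta)\to-b$ in probability.
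\end{itemize}
\end{prop}
In the arXiv version of June 2020, Theorem 3.3 of \citet{CGP} is stated under (H4a), while its proof calls on (H4b). Proposition~\ref{pr:smooth} shows that (H4a) is indeed insufficient.

The second example shows that $2p=4/(1+\alpha)$ cannot be replaced by any smaller exponent in (A1), even for linear regression.

\begin{prop}\label{pr:mom}
Let $\max\{1,2/(3\alpha)\}<s<p$, which is a nonempty range. Take $f(x,h)=xh$, $\epsilon\sim\mathcal N(0,1)$, $c_\beta=0$, and $X\ge1$ with $\PP(X^2>t)=t^{-s}$ for $t\ge1$. Then $\PP(\Gamma_\theta)=1$ and, for some $\kappa>0$,
\[
\limsup_{n\to\infty}n^{1/2-\kappa}|\widehat\theta_n-\theta|>0\quad a.s.
\]
\end{prop}
These propositions establish optimality over the class of models. They do not say that (A1) and (A3) are necessary in each individual model.

\section{Proofs}\label{sec:pr}
Let $\F_n$ be generated by $(X_k,\epsilon_k,Z_k)_{k\le n}$ and by the candidates chosen up to time $n$. Let $e_n=\theta_n-\theta$. The letters $C,c$ denote positive deterministic constants which may change from line to line. Constants in almost sure $O$ and $o$ statements may be random.

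We use the following form of the theorem of \citet{RS}. If nonnegative adapted sequences satisfy $\E[u_{n+1}|\F_n]\le u_n-u_n'+u_n''$ and $\sum u_n''<\infty$ a.s., then $u_n$ converges and $\sum u_n'<\infty$ a.s.

\subsection{Preliminary estimates}
Put $\widetilde\phi(x,h)=\int_0^1\phi(x,\theta+t(h-\theta))\,dt$, so that $\Delta(x,h)=\widetilde\phi(x,h)^T(h-\theta)$. By (A1), there is a random variable $W\ge0$ with $\E W^{2p}<\infty$ such that, for $h\in U$ and $t>0$,
\begin{equation}\label{dom}
\PP\big(\|\phi(X,h)\|+\|\widetilde\phi(X,h)\|+\|\phi(X,\theta)\|>t\big)\le\PP(W>t).
\end{equation}
In the first case of (A1), take three times the envelope. In the second, Jensen's and Markov's inequalities allow $\PP(W>t)=\min(1,Ct^{-s})$. We take $W$ independent of $\epsilon$.

By uniform integrability, $\phi(X,h)$ and $\widetilde\phi(X,h)$ are continuous in $L^2$ as functions of $h\in U$. Hence $B(h)=\E[\phi(X,h)\widetilde\phi(X,h)^T]$ tends to $H$ as $h\to\theta$, and $\nabla G(h)=B(h)(h-\theta)$ inside $U$. This proves (A3) for $\alpha=1$. Define $\delta(h)=(B(h)-H)(h-\theta)$ on $U$, and $\delta=0$ elsewhere.

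We shall truncate at the level $b_n=n^{1/p}=n^{(1+\alpha)/2}$. Let
\[
v_n=\E\min(W^2,b_n)^2,\qquad r_n=\E\big[W^2\1_{W^2>b_n}\big].
\]
Then $r_n\to0$, $\sum\PP(W^2>b_n)<\infty$, and
\begin{equation}\label{trunc}
\gamma_nv_n\to0,\qquad \sum_n\frac{v_n}{n^{1+\alpha}}<\infty,\qquad \sum_n\frac{r_n}{b_n}<\infty\ \text{ if }\alpha<1 .
\end{equation}
Indeed, $n^\alpha=b_n^{2-p}$ and $\min(t,b_n)^2/b_n^{2-p}\le t^p$, so the first claim follows by dominated convergence. For the other two, take expectations at $t=W^2$ in
\[
\sum_n\frac{\min(t,b_n)^2}{n^{1+\alpha}}\le t^p+t^2\sum_{n>t^p}\frac1{n^{1+\alpha}}\le C(1+t^p),\qquad
t\sum_{n<t^p}n^{-1/p}\le Ct^p\quad(p>1).
\]
The first bound uses the identity $2-p\alpha=p$.

\subsection{Expansion of the estimates}
To treat both definitions together, we project \eqref{rec} on arbitrary $\F_n$-measurable closed balls $K_n$, allowing $K_n=\R^q$. Let
\[
\Gamma=\Gamma_\theta\cap\{\theta\in K_n\text{ for all large }n\},
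\]
and let $\Gamma'$ be the part of $\Gamma$ where the projection modifies finitely many steps.

\begin{prop}\label{pr:main}
Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] Almost surely on $\Gamma$, $\Sb_n\to H$ and $e_n=O(n^{-\kappa})$ for every $\kappa<\alpha-1/2$.
\item[(b)] If $\alpha<1$, then a.s.\ on $\Gamma$, $e_n=o(n^{1/2-\alpha})$ and $\sum_{k\le n}\|e_k\|^2=O(n^{1-\alpha})$.
\item[(c)] If $\alpha<1$, then $R_n+H^{-1}\sum_{k\le n}\delta(\theta_k)$ is negligible on $\Gamma'$.
\item[(d)] If $\alpha=1$, then $R_n$ is negligible on $\Gamma'$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Localization.} On $\Gamma$ we have $\widehat\theta_n\to\theta$. By \eqref{dom}, Lemma~\ref{lem}(i) applies to the matrices $\phi(X_k,\widehat\theta_{k-1})\phi(X_k,\widehat\theta_{k-1})^T\1_{\widehat\theta_{k-1}\in U}$. Their conditional means tend to $H$ on $\Gamma$. Since $\sum_{k\le n}k^{-\beta}\|Z_k\|^2=o(n)$ a.s., we get $\Sb_n\to H$ a.s.\ on $\Gamma$.

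Let $B_{n+1}=\phi(X_{n+1},\theta_n)\widetilde\phi(X_{n+1},\theta_n)^T$. Then
\[
\big(Y_{n+1}-f(X_{n+1},\theta_n)\big)\phi(X_{n+1},\theta_n)=\epsilon_{n+1}\phi(X_{n+1},\theta_n)-B_{n+1}e_n .
\]
Set
\[
B'_{n+1}=B_{n+1}\1_{\|B_{n+1}\|\le b_{n+1}},\qquad \overline B_n=\E[B'_{n+1}|\F_n],\qquad D_n=\Sb_n^{-1}\overline B_n .
\]
On $\{\theta_n\in U\}$, \eqref{dom} gives
\begin{equation}\label{Bn}
\E[\|B'_{n+1}\|^2|\F_n]\le v_{n+1},\qquad\|\overline B_n-B(\theta_n)\|\le r_{n+1}.
\end{equation}
Thus $D_n\to I_q$ a.s.\ on $\Gamma$. By the Borel-Cantelli lemma, we also have $B_n=B_n'$ for all large $n$, a.s.\ on $\Gamma$.

Fix a large integer $N$. Let $\tau=\tau_N$ be the first $n\ge N$ at which one of the following fails:
\[
\theta_n\in U,\quad\theta\in K_n,\quad\|\Sb_n^{-1}\|\le2\|H^{-1}\|,\quad\|D_n-I_q\|\le\tfrac18,\quad B_n=B_n' .
\]
Almost surely on $\Gamma$, $\tau_N=\infty$ for all large $N$. It is therefore enough to work on $\Gamma\cap\{\tau=\infty\}$. For $n\ge N$, put $J_n=\1_{\tau>n}$, $V_n=J_n\|e_n\|^2$, and
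\begin{align*}
\xi_{n+1}&=J_n\epsilon_{n+1}\phi(X_{n+1},\theta_n),&\zeta_{n+1}&=J_n(B'_{n+1}-\overline B_n)e_n,\\
\eta_{n+1}&=\Sb_n^{-1}(\xi_{n+1}-\zeta_{n+1}),&\widetilde e_n&=J_n(I_q-\gamma_{n+1}D_n)e_n .
\end{align*}
The sequences $\xi,\zeta,\eta$ are martingale differences, with
\[
\E[\|\xi_{n+1}\|^2|\F_n]\le C,\qquad\E[\|\zeta_{n+1}\|^2|\F_n]\le v_{n+1}V_n .
\]
On $\{\tau>n+1\}$, the point to be projected at step $n$ is $\theta+\widetilde e_n+\gamma_{n+1}\eta_{n+1}$. The projection does not increase the distance to $\theta\in K_n$. For $\gamma\le1/8$ we have $(1-\frac78\gamma)^2\le1-\frac{13}8\gamma$. Hence, on the whole probability space,
\begin{equation}\label{path}
V_{n+1}\le\big(1-\tfrac{13}8\gamma_{n+1}\big)V_n+2\gamma_{n+1}\widetilde e_n^{\,T}\eta_{n+1}+\gamma_{n+1}^2\|\eta_{n+1}\|^2 .
\end{equation}

\medskip\noindent\textbf{Proof of (a).} Since $\gamma_nv_n\to0$, we can take $N$ so large that, for $n\ge N$,
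\begin{gather}
\E[V_{n+1}|\F_n]\le\big(1-\tfrac32\gamma_{n+1}\big)V_n+C\gamma_{n+1}^2,\label{mean}\\
(1+1/n)^\alpha\big(1-\tfrac32\gamma_{n+1}\big)\le1-\tfrac14\gamma_{n+1}.\label{step}
\end{gather}
For $\alpha=1$, the left-hand side of \eqref{step} equals $1-1/(2n)$. If $0<2\kappa<2\alpha-1$, then $2\kappa\le\alpha$ and $\sum n^{2\kappa}\gamma_n^2<\infty$. The Robbins-Siegmund theorem shows that $n^{2\kappa}V_n$ converges, which proves (a).

Dividing \eqref{mean} by $\gamma_{n+1}$ and using \eqref{step} also shows that $\E V_n/\gamma_n$ is bounded. Together with \eqref{trunc}, this yields
\begin{equation}\label{L2}
\E V_n\le C\gamma_n,\qquad\sum_n\frac{\E\|\zeta_n\|^2}{n}<\infty .
\end{equation}
By martingale convergence and Kronecker's lemma,
\begin{equation}\label{zeta}
\sum_{k=N}^n\zeta_{k+1}=o(\sqrt n),\qquad\sum_{k=N}^n\Sb_k^{-1}\zeta_{k+1}=o(\sqrt n)\quad a.s.
\end{equation}

\medskip\noindent\textbf{Proof of (b).} Let $y_n=V_n/\gamma_n$. From \eqref{path} and \eqref{step},
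\begin{equation}\label{y}
y_{n+1}\le\big(1-\tfrac14\gamma_{n+1}\big)y_n+C\gamma_{n+1}+x_{n+1},
\end{equation}
where, with $C_0=8\|H^{-1}\|^2$,
\[
x_{n+1}=2\widetilde e_n^{\,T}\eta_{n+1}+C_0\gamma_{n+1}\Big(\|\zeta_{n+1}\|^2+\|\xi_{n+1}\|^2-\E[\|\xi_{n+1}\|^2|\F_n]\Big).
\]
Put $Q_n=\sum_{k=N+1}^nx_k$ and
\[
t_n=\max\Big\{1,\ \max_{N\le k\le n}k^{\alpha-1/2}\sqrt{V_k}\Big\}.
\]
We claim that
\begin{equation}\label{Q}
Q_n=o(n^{1-\alpha}t_{n-1})\quad a.s.
\end{equation}
By \eqref{L2} and Kronecker's lemma, $\sum_{k\le n}\gamma_k\|\zeta_k\|^2=o(n^{1-\alpha})$. The variables $\|\xi_k\|^2$ are dominated by $\epsilon^2W^2$. Lemma~\ref{lem}(i) and summation by parts therefore give the same bound for the terms of $Q_n$ involving $\|\xi_k\|^2$. Finally, $\|\widetilde e_k\|^2\le V_k\le t_k^2k^{1-2\alpha}$ and $t_k\ge1$, so
\[
\sum_k\E\left[\frac{(\widetilde e_k^{\,T}\eta_{k+1})^2}{k^{2-2\alpha}t_k^2}\right]\le C\sum_k\left(\frac{\E V_k}{k^{2-2\alpha}}+\frac{\E\|\zeta_{k+1}\|^2}{k}\right)<\infty .
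\]
As $t_k$ is $\F_k$-measurable, the martingale series $\sum\widetilde e_k^{\,T}\eta_{k+1}/(k^{1-\alpha}t_k)$ converges a.s. Kronecker's lemma with the increasing weights $k^{1-\alpha}t_k$ completes the proof of \eqref{Q}.

Now \eqref{y} can be rewritten as
\[
y_{n+1}-Q_{n+1}\le\big(1-\tfrac14\gamma_{n+1}\big)(y_n-Q_n)+\tfrac14\gamma_{n+1}(4C-Q_n).
\]
By induction, $y_n\le y_N+4C+2\max_{k\le n}|Q_k|$. Hence \eqref{Q} gives $n^{2\alpha-1}V_n=o(t_{n-1})$. Since $t_{n-1}\le t_{n-1}^2$, it follows that $t_n=t_{n-1}$ for all large $n$. So $(t_n)$ is bounded and $V_n=o(n^{1-2\alpha})$. Summing \eqref{y} then gives
\[
\sum_{k=N}^nV_k\le2\sum_{k=N}^n\gamma_{k+1}y_k\le8\Big(y_N+C\sum_{k=N}^n\gamma_{k+1}+Q_{n+1}\Big)=O(n^{1-\alpha}).
\]

\medskip\noindent\textbf{Proof of (c).} Let $A_k=\gamma_{k+1}\Sb_k^{-1}$, so that $A_k^{-1}=c_\alpha^{-1}(k+1)^{\alpha-1}S_k$. On $\Gamma'\cap\{\tau=\infty\}$, for all large $k$,
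\begin{equation}\label{key}
He_k+\delta(\theta_k)=\xi_{k+1}-\zeta_{k+1}-\big(\overline B_k-B(\theta_k)\big)e_k-A_k^{-1}(e_{k+1}-e_k).
\end{equation}
We sum over $k\le n$ and examine the four terms on the right.

The martingale differences $\xi_{k+1}-J_k\epsilon_{k+1}\phi(X_{k+1},\theta)$ are dominated by $|\epsilon|W$, and their conditional second moments tend to $0$ on $\Gamma$. By Lemma~\ref{lem}(ii), the sum of the first terms differs from $M_n$ by a negligible sequence. The second terms contribute $o(\sqrt n)$ by \eqref{zeta}. So do the third, by \eqref{Bn} and Kronecker's lemma, because \eqref{trunc} and \eqref{L2} give
\[
\E\sum_k\frac{r_{k+1}\sqrt{V_k}}{\sqrt k}\le C\sum_k\frac{r_k}{b_k}<\infty .
\]

For the last terms we sum by parts, as in \citet{Pel}:
\[
\sum_{k=N}^nA_k^{-1}(e_{k+1}-e_k)=A_n^{-1}e_{n+1}-A_N^{-1}e_N-\sum_{k=N+1}^n(A_k^{-1}-A_{k-1}^{-1})e_k .
\]
Since $S_n=O(n)$, we have $A_n^{-1}=O(n^\alpha)$ and
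\[
\|A_k^{-1}-A_{k-1}^{-1}\|=O(k^{\alpha-1}m_k),\qquad m_k=1+\operatorname{tr}(S_k-S_{k-1}),
\]
where $\sum_{k\le n}m_k=O(n)$. By (b), the boundary terms are $o(\sqrt n)$, and the remaining sum is $\sum_{k\le n}o(k^{-1/2})m_k=o(\sqrt n)$. Since $\sum_{k=0}^ne_k=(n+1)(\widehat\theta_n-\theta)$, this proves (c).

\medskip\noindent\textbf{Proof of (d).} On $\Gamma'\cap\{\tau=\infty\}$, for all large $k$,
\[
(k+1)e_{k+1}=ke_k+\eta_{k+1}+(I_q-D_k)e_k .
\]
Apply Lemma~\ref{lem}(ii) to $\Sb_k^{-1}\xi_{k+1}-J_k\epsilon_{k+1}H^{-1}\phi(X_{k+1},\theta)$, which is dominated by $C|\epsilon|W$ and has conditional second moment tending to $0$ on $\Gamma$. With \eqref{zeta}, we obtain
\[
ne_n=H^{-1}M_n+\sum_{k=N}^{n-1}(I_q-D_k)e_k+R_n',
\]
where $(R'_n)$ is negligible. Let $u_n=\max_{N\le k\le n}k\|e_k\|/\Lambda_k$. We have $M_n=O(\Lambda_n)$ by the Hartman-Wintner theorem, $D_k\to I_q$, and $\sum_{k=N}^n\Lambda_k/k=O(\Lambda_n)$. Therefore
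\[
n\|e_n\|/\Lambda_n\le O(1)+o(1)u_{n-1}.
\]
Thus $(u_n)$ is bounded, and $\sum_{k=N}^n\|I_q-D_k\|\,\|e_k\|=o(\Lambda_n)$. This increasing sum is also $o(\sqrt n)$ in probability on our event, since $D_k\to I_q$ and $\E\sum_{k=N}^n\sqrt{V_k}=O(\sqrt n)$ by \eqref{L2}. It is therefore negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:loc}}
We show that the conclusions hold on $\Gamma'$, which equals $\Gamma_\theta$ when $K_n=\R^q$. If $\alpha<1$, Proposition~\ref{pr:main}(b) and H\"older's inequality give
\[
\sum_{k=1}^n\|e_k\|^{1/\alpha}\le n^{1-\frac1{2\alpha}}\Big(\sum_{k=1}^n\|e_k\|^2\Big)^{\frac1{2\alpha}}=O(\sqrt n).
\]
By (A3), $\sum_{k\le n}\delta(\theta_k)=o(\sqrt n)$. Hence, by (c) and (d), $(R_n)$ is negligible on $\Gamma'$ for every $\alpha$.

The increments of $M_n$ are i.i.d.\ and centered, with covariance $\sigma^2H$. By the compact law of the iterated logarithm \citep[Chapter 8]{LT}, $M_n/(\sqrt2\Lambda_n)$ is a.s.\ bounded with limit set $\{\sigma H^{1/2}u:\|u\|\le1\}$. This gives (i). The central limit theorem for $M_n$ remains valid conditionally on any event of positive probability \citep{Ren}, which gives (ii).\qed

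\subsection{Proof of Theorem~\ref{th:glob}}
\begin{lem}\label{pilot}
Under (A1), (A2) and (A4), $\|a_j-\theta\|=O(1/j)$ a.s.
\end{lem}
\begin{proof}
Let $\ell_j(t)=\min(t^2,j^2)$ and $\psi_j(d)=\E[\ell_j(\epsilon-d)-\ell_j(\epsilon)]$. We first show that, for large $j$ and all real $d$,
\begin{equation}\label{psi}
\tfrac12\min(d^2,1)-Cj^{-2}\le\psi_j(d)\le4d^2+Cj^{-2}.
\end{equation}
If $|d|>j/2$, then $\psi_j(d)\le j^2\le4d^2$ and $\psi_j(d)\ge(j/4)^2\PP(|\epsilon|\le j/4)-\sigma^2\ge1$.

Suppose that $|d|\le j/2$. On $\{|\epsilon|\le j/2\}$, the integrand equals $d^2-2\epsilon d$, and $|\E[\epsilon\1_{|\epsilon|\le j/2}]|\le2\sigma^2/j$ because $\epsilon$ is centered. The complementary event has probability at most $4\sigma^2/j^2$, and there the integrand is at most $2j|d|$ in absolute value. Thus
\[
\big|\psi_j(d)-d^2\,\PP(|\epsilon|\le j/2)\big|\le12\sigma^2|d|/j\le d^2/4+144\sigma^4/j^2 .
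\]
Since $\PP(|\epsilon|\le j/2)\ge3/4$ for large $j$, \eqref{psi} follows.

Given the past, the score of a candidate $h$ at stage $j$ has mean
\[
\E\ell_j(\epsilon)+\E\psi_j(\Delta(X,h))+\|h\|/j^2 .
\]
By Hoeffding's inequality, the probability that some score of stage $j$ is farther than $j^{-2}$ from its mean is at most $2^{j+1}\exp(-2^{j+1}j^{-8})$. The probability that no draw from $\pi$ at stage $j$ falls within $1/j$ of $\theta$ is at most $\exp(-c2^jj^{-q})$. Both bounds are summable. So almost surely, for all large $j$, every score is within $j^{-2}$ of its mean and some candidate $h^*$ satisfies $\|h^*-\theta\|\le1/j$.

By \eqref{dom}, $\E\Delta(X,h)^2\le\E W^2\|h-\theta\|^2$ on $U$. Put $\rho(h)=\E\min(\Delta(X,h)^2,1)$. Comparing the scores of $a_j$ and $h^*$ and using \eqref{psi}, we get
\[
\tfrac12\rho(a_j)+\|a_j\|/j^2\le C/j^2 .
\]
In particular $\|a_j\|\le C$. It remains to check that $\rho(h)\ge c\|h-\theta\|^2$ on this ball.

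If not, there is a convergent sequence $h_i\ne\theta$ with $\rho(h_i)/\|h_i-\theta\|^2\to0$. The function $\rho$ is continuous, so $h_i\to\theta$ by (A4). Along a subsequence, $(h_i-\theta)/\|h_i-\theta\|$ tends to a unit vector $v$. Fatou's lemma then gives $v^THv=0$, which contradicts (A2).
\end{proof}

By Lemma~\ref{pilot}, almost surely and for large $j$, the ball $K_n$ used for $n_{j+1}\le n<n_{j+2}$ satisfies
\[
\{h:\|h-\theta\|\le\tfrac12j^{-1/2}\}\subset K_n\subset\{h:\|h-\theta\|\le2j^{-1/2}\}.
\]
Since $\theta_{n+1}\in K_n$, we obtain $\PP(\Gamma)=1$. If the projection modifies step $n$, then $\theta_{n+1}$ lies on the boundary of $K_n$, so $\|e_{n+1}\|\ge\frac12j^{-1/2}$. But $n\ge4^j$, and Proposition~\ref{pr:main}(a) gives $e_{n+1}=O(4^{-\kappa j})$ for some $\kappa>0$. This can therefore happen only finitely often. Hence $\PP(\Gamma')=1$, and the proof of Theorem~\ref{th:loc} applies.\qed

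\subsection{Proof of Proposition~\ref{pr:smooth}}
\textbf{The model.} Let $F$ be smooth and odd, with $F'>0$, $F(h)=h$ on $[-2,2]$ and $F(h)=2\sqrt h$ for $h\ge4$. Let $\chi\ge0$ be smooth, nonzero and supported in $[1,2]$, with $|\chi'|\le1/2$. Take $\theta=0$, $\epsilon\sim\mathcal N(0,1)$, $X$ with density $\lambda x^{\lambda-1}$ on $(0,1)$, and
\[
f(x,h)=F(h)+x\chi(h/x).
\]
Then $\phi(x,0)=1$, $\phi>0$, and both $\phi$ and $f\phi$ are bounded. For $|h|\le1$, the substitution $u=h/x$ gives
\[
G'(h)=h+\mu h_+^{1+\lambda},\qquad\mu=\lambda(2+\lambda)\int_1^2\Big(u\chi(u)+\tfrac12\chi(u)^2\Big)u^{-3-\lambda}\,du>0 .
\]
For $|h|\ge1/2$, the term $x\chi(h/x)$ vanishes unless $x\ge1/4$, and $G$ is smooth there with bounded second derivative. The listed assumptions follow, with $U=[-1,1]$.

Theorem 3.1 of \citet{CGP} states that, under (H1), (H2), $c_\beta>0$ and $0<\beta<\alpha-1/2$, almost surely $G(\theta_n)$ converges and $\liminf\|\nabla G(\theta_n)\|=0$. Here $G'(h)$ has the sign of $h$ and is bounded away from zero outside any neighborhood of $0$. So $G(\theta_n)\to G(0)$ and $\theta_n\to0$ a.s. Proposition~\ref{pr:main}(c) now gives
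\begin{equation}\label{bias}
n\widehat\theta_n=\sum_{k=1}^n\epsilon_k-\mu\sum_{k=1}^n(e_k)_+^{1+\lambda}+o_\PP(\sqrt n).
\end{equation}

\medskip\noindent\textbf{The bias.} We keep the notation of the proof of Proposition~\ref{pr:main}. Define
\[
z_N=0,\qquad z_{n+1}=(1-\gamma_{n+1})z_n+\gamma_{n+1}\epsilon_{n+1}.
\]
This is a centered Gaussian sequence with $\E z_n^2\sim\gamma_n/2$. Let $w_n=J_n(e_n-z_n)$. On $\{\tau>n+1\}$,
\[
w_{n+1}=(1-\gamma_{n+1}D_n)w_n+\gamma_{n+1}J_n(1-D_n)z_n+\gamma_{n+1}(\eta_{n+1}-J_n\epsilon_{n+1}).
\]
Both $J_n(1-D_n)$ and $\E[(\eta_{n+1}-J_n\epsilon_{n+1})^2|\F_n]$ are uniformly bounded and tend to $0$ a.s. Also $\E z_n^4=O(\gamma_n^2)$. Using $(x+y)^2\le(1+\gamma/2)x^2+(1+2/\gamma)y^2$ on the first two terms, we get
\[
\E w_{n+1}^2\le(1-\gamma_{n+1})\E w_n^2+o(\gamma_{n+1}^2),
\]
whence $\E w_n^2=o(\gamma_n)$. By \eqref{L2} and the Cauchy-Schwarz inequality,
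\[
\E\Big[J_k\big|(e_k)_+^{1+\lambda}-(z_k)_+^{1+\lambda}\big|\Big]=o(k^{-\nu}).
\]

The correlation between functions of two jointly Gaussian variables is at most the absolute correlation of these variables (Gebelein's inequality). For $k\le l\le n$, the covariance of $(z_k)_+^{1+\lambda}$ and $(z_l)_+^{1+\lambda}$ is therefore at most $Ck^{-2\nu}(1-\gamma_n)^{l-k}$. So $\sum_{k\le n}(z_k)_+^{1+\lambda}$ has variance $O(n^{1+\alpha-2\nu}\ln n)=o(n^{2-2\nu})$. Computing its mean, we find that
\[
\frac{\mu}{n^{1-\nu}}\sum_{k=1}^n(e_k)_+^{1+\lambda}\longrightarrow b:=\frac{\mu}{1-\nu}\Big(\frac{c_\alpha}2\Big)^{\frac{1+\lambda}2}\E\big[\epsilon_+^{1+\lambda}\big]>0
\]
in probability on each event $\{\tau_N=\infty\}$, hence in probability. Both assertions follow from \eqref{bias}.\qed

\subsection{Proof of Proposition~\ref{pr:mom}}
The gain $A_n=\gamma_{n+1}\Sb_n^{-1}$ depends only on $X_1,\dots,X_n$. It satisfies $A_n\le C\gamma_{n+1}$ because $X\ge1$, and $A_nH/\gamma_{n+1}\to1$ a.s. The recursion reads
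\[
e_{n+1}=(1-A_nX_{n+1}^2)e_n+A_nX_{n+1}\epsilon_{n+1}.
\]

\noindent\textbf{Convergence.} Fix $t$ with $\max\{1,2/(3\alpha)\}<t<s$, and a large $N$. Write $e_n=z_n+w_n$, where $z_N=0$ and
\begin{align*}
z_{n+1}&=(1-A_nH)z_n+A_nX_{n+1}\epsilon_{n+1},\\
w_{n+1}&=(1-A_nH)w_n-A_n(X_{n+1}^2-H)(w_n+z_n).
\end{align*}
Set both sequences to zero from the first $n\ge N$ at which $A_nH<\gamma_{n+1}/2$. The probability that such an $n$ exists tends to $0$ as $N\to\infty$. Using $|x+y|^t\le|x|^t+t|x|^{t-1}\operatorname{sgn}(x)y+C|y|^t$ and $\E X^{2t}<\infty$, we obtain
\begin{align*}
\E[z_{n+1}^2|\F_n]&\le(1-\tfrac12\gamma_{n+1})z_n^2+C\gamma_{n+1}^2,\\
\E[|w_{n+1}|^t|\F_n]&\le(1-\tfrac14\gamma_{n+1})|w_n|^t+C\gamma_{n+1}^t|z_n|^t .
\end{align*}
The first inequality gives $\E z_n^2=O(\gamma_n)$. Since $3\alpha t/2>1$, it follows that $\sum\gamma_{n+1}^t|z_n|^t<\infty$ a.s. The Robbins-Siegmund theorem then shows that $z_n\to0$ and $w_n\to0$ a.s. Thus $\PP(\Gamma_\theta)=1$.

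\medskip\noindent\textbf{Effect of one large covariate.} Let $n=4^j$ and $m=\lfloor c_0n^\alpha\rfloor$, with a small constant $c_0>0$. Let $k$ be the first index in $(n,2n]$ such that $X_k^2>n^{1/s}$. Let $E_j$ be the event that $k$ exists and
\[
\sum_{0<|i-k|\le m}X_i^2\le4Hm .
\]
The index $k$ exists with probability $1-(1-1/n)^n\ge1/2$. Given $k$, each other $X_i^2$ has mean at most $H$. By Markov's inequality, $\PP(E_j)\ge1/4$. For large $j$ the events $E_j$ depend on disjoint sets of covariates, so almost surely infinitely many of them occur.

Choose $c_0$ so that $\sum_{0<|i-k|\le m}A_{i-1}X_i^2\le1/2$ on $E_j$. Any product of distinct factors $1-A_{i-1}X_i^2$ with $0<|i-k|\le m$ then lies in $[1/2,1]$. Moreover, for large $j$ we have $A_{i-1}\ge cn^{-\alpha}$ throughout this window, and $|1-A_{k-1}X_k^2|\ge cn^{1/s-\alpha}$ because $1/s>\alpha$.

Given all the covariates, $T_j=\sum_{l=k}^{k+m}e_l$ is Gaussian. For $k-m\le i<k$, the coefficient of $\epsilon_i$ in $T_j$ is
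\[
A_{i-1}X_i\sum_{l=k}^{k+m}\ \prod_{u=i+1}^l(1-A_{u-1}X_u^2).
\]
All terms of this sum have the same sign, so on $E_j$ the coefficient is at least $cmn^{1/s-2\alpha}$ in absolute value. The conditional variance of $T_j$ is thus at least
\[
cm^3n^{2/s-4\alpha}\ge cn^{1+4\kappa},\qquad\text{where }2\kappa=\frac1s-\frac{1+\alpha}2>0 .
\]
On $E_j$, the conditional probability that $|T_j|\le n^{1/2+\kappa}$ is then at most $C4^{-\kappa j}$. By the Borel-Cantelli lemma, applied conditionally on the covariates, $|T_j|>n^{1/2+\kappa}$ for infinitely many $j$, almost surely. The result follows, since
\[
T_j=(k+m+1)(\widehat\theta_{k+m}-\theta)-k(\widehat\theta_{k-1}-\theta).\qed
\]

\section{Useful results on martingales}\label{sec:mart}
An adapted sequence $(d_n)$ with values in a finite dimensional space is \emph{dominated} by a random variable $T\ge0$ if $\PP(\|d_n\|>t\mid\F_{n-1})\le\PP(T>t)$ for all $n$ and $t$. In that case $\E[g(\|d_n\|)|\F_{n-1}]\le\E g(T)$ for every nondecreasing $g\ge0$. The next lemma adapts classical truncation arguments. That of part (ii) is due to \citet{dA} in the independent case.

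\begin{lem}\label{lem}
Let $(d_n)$ be dominated by $T$.
\begin{enumerate}
\item[(i)] If $\E T<\infty$, then $\sum_{k\le n}(d_k-\E[d_k|\F_{k-1}])=o(n)$ a.s.
\item[(ii)] If $\E T^2<\infty$ and the $d_n$ are martingale differences, then $\sum_{k\le n}d_k$ is negligible on the event $E=\{\E[\|d_n\|^2|\F_{n-1}]\to0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $d_n$ is real.

(i) Let $d'_k=d_k\1_{|d_k|\le k}$. Since $\sum\PP(T>k)<\infty$, almost surely $d_k=d_k'$ for large $k$. Moreover $|\E[d_k-d'_k|\F_{k-1}]|\le\E[T\1_{T>k}]\to0$ and $\sum k^{-2}\E\min(T,k)^2<\infty$. Martingale convergence and Kronecker's lemma conclude the proof.

(ii) Fix $\varepsilon>0$. Replace $d_k$ by $0$ whenever $k<16$ or $\E[d_k^2|\F_{k-1}]>\varepsilon^2$. On $E$, this changes finitely many terms. For the modified sequence, Doob's inequality gives $\E\max_{l\le n}(\sum_{k\le l}d_k)^2\le4\varepsilon^2n$. As $\varepsilon$ is arbitrary, the statement in probability follows.

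Let $c_k=\varepsilon\sqrt{k/\ln\ln k}$, which increases for $k\ge16$. Write $d_k=d'_k+d''_k$, where $d'_k$ and $d''_k$ are the conditionally centered versions of $d_k\1_{|d_k|\le c_k}$ and $d_k\1_{|d_k|>c_k}$. Since $\sum_{16\le k\le n}1/\Lambda_k\le Cc_n/\varepsilon$,
\[
\sum_{k\ge16}\frac{\E|d''_k|}{\Lambda_k}\le2\,\E\Big[T\sum_{k\ge16:\,c_k<T}\frac1{\Lambda_k}\Big]\le\frac{C}{\varepsilon}\E T^2<\infty .
\]
By Kronecker's lemma, $\sum_{k\le n}d''_k=o(\Lambda_n)$ a.s.

The inequality of \citet{Fre} states that a martingale with increments bounded by $c$ and predictable variance at most $v$ reaches the level $x$ in absolute value with probability at most $2\exp(-x^2/(2v+2cx/3))$. With $c=2c_n$, $v=\varepsilon^2n$ and $x=4\varepsilon\Lambda_n$, it gives
\[
\PP\Big(\max_{l\le n}\Big|\sum_{k\le l}d'_k\Big|\ge4\varepsilon\Lambda_n\Big)\le2(\ln n)^{-2}.
\]
This is summable along $n=2^j$. Hence the original sequence satisfies $\limsup|\sum_{k\le n}d_k|/\Lambda_n\le6\varepsilon$ a.s.\ on $E$. Let $\varepsilon$ tend to $0$ along a sequence.
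\end{proof}

\end{document}
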